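# Design and analysis of experiments in networks: Removing bias from peer effects of any strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** When units respond to the behavior of their peers, a treatment can move the whole network from one equilibrium to another, while an experiment reveals each unit's response under only one treatment. Existing guarantees for the effect of global treatment on general networks require interference to stop or fade with distance. We show that this requirement can be dropped when peer effects are monotone and reciprocal and behavior is observed over time. We study logit best-response dynamics of arbitrary strength, with unknown parameters for every unit, tie and treatment. The estimand is the long-run effect of global treatment as a function of the baseline payoff. On every bounded-degree network with $N$ units, graph cluster randomization run for $O(\log^2N)$ periods estimates this function with integrated error $O(1/\log N)$. We prove a matching worst-case lower bound over all designs and estimators. With a long enough observation window, independent assignment is consistent on every network, whatever its degrees, although it can converge exponentially more slowly than clustered assignment. If either monotonicity or reciprocity is dropped, no design is uniformly consistent.

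## 1 Introduction

The adoption of a product, a norm or a practice often depends on who else has adopted it. An intervention then works partly through peer effects. When these are strong, a small change in incentives can tip a population from low adoption to high adoption. A decision-maker wants to know what would happen if everyone were treated, but a randomized experiment leaves the network in neither of the two conditions being compared.

Let $Y_{i,t}(z)$ be the behavior of unit $i$ at time $t$ under the global assignment $z\in\{0,1\}^N$. We study the long-run average treatment effect (ATE),

$$
\tau=\lim_{t\to\infty}\frac1N\sum_i \mathrm E\,[Y_{i,t}(\mathbf 1)-Y_{i,t}(\mathbf 0)]. \tag{1}
$$

Eckles, Karrer and Ugander (2014) pointed out that peer effects themselves invalidate the usual exposure models, since the set of treatments that can reach a unit grows with each period. They gave conditions under which clustered designs and neighborhood-based estimators reduce the resulting bias. They also suggested modeling the peer effects and using the model to estimate global effects. This paper asks whether that approach can remove the bias when peer effects are strong and units are arbitrarily heterogeneous.

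The difficulty is that the model for global treatment cannot be fitted. However long the experiment runs, the treated parameters of the control units remain unknown. Nor can a treated cluster stand in for a treated network, because its surroundings may hold it in the wrong equilibrium. We instead represent long-run behavior as the solution of a convex program. A few steps of an algorithm for this program use only nearby parameters, so their average output can be estimated by sampling. The error after these steps does not depend on how far interference travels.

Section 2 presents the model, the designs and the estimators. Section 3 gives lower bounds. The longer proofs are in the Appendix.

We find that graph cluster randomization achieves error $O(1/\log N)$ on all networks of bounded degree (Theorem 2.4). The size and duration of the treatment needed for a given accuracy do not depend on the size of the network. Independent assignment is consistent with no condition on the network (Theorem 2.5). The rate $1/\log N$ is minimax when the strength of peer effects is unrestricted, and is minimax up to a factor $(\log\log N)^2$ at each sufficiently large fixed strength (Theorem 3.2). Neither monotonicity nor reciprocity can be dropped (Theorem 3.3). Errors are integrated over the baseline payoff; Corollary 2.6 gives the consequences at a single baseline.

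### 1.1 Related work

Much of the literature assumes that outcomes depend only on nearby treatments (Aronow and Samii, 2017; Ugander et al., 2013; Ugander and Yin, 2023). There is now a minimax theory for that setting (Kandiros, Harshaw and Sävje, 2026; Karwa and Airoldi, 2026). Leung (2022) allows interference at all distances, provided that it decays quickly relative to the growth of neighborhoods. Shirani and Bayati (2024) use trajectories under a random-matrix model of interference.

The closest work models outcomes as a Markov random field (Tchetgen Tchetgen, Fulcher and Shpitser, 2021). Bhattacharya and Sen (2024) obtain consistent effect estimates with a known interaction matrix and finitely many unknown parameters, under a high-temperature condition. Paschalidis, Daskalakis and Shah (2026) allow low-rank heterogeneity in a sequential model, under Dobrushin's condition. Both conditions require peer effects to be weak. We allow any strength and unrestricted heterogeneity. In exchange, we require monotonicity and repeated observations.

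Our convex program combines two known ideas. One is the nested random-utility formula for a partition function (Hazan and Jaakkola, 2012). The other is the relation between minimum cuts and total variation denoising (Chambolle, 2005). Liu and Yin (2026) use a related concave variational formula for approximate counting, and Csóka (2010) showed that maximum flows can be approximated locally. Other borrowed tools are credited where they are used.

## 2 Model of experiments in networks

We use the four phases distinguished by Eckles et al. (2014): initialization, treatment assignment, outcome generation and estimation. Throughout, $c$ and $C$ denote positive universal constants that may change from line to line.

### 2.1 Initialization

The network is a fixed undirected graph $G$ on $V=\{1,\dots,N\}$ with degrees at most $d$, where $d\ge1$. We write $\delta(i)$ for the neighbors of $i$, and $B(i,R)$ for the units within distance $R$ of $i$. The initial behavior $Y_0\in\{0,1\}^N$ is any fixed vector.

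### 2.2 Design: Treatment assignment

A design is any distribution of $Z\in\{0,1\}^N$. The assignment is drawn once and held fixed. The units with $Z_i=a$ form *arm* $a$.

Besides independent assignment, we use *priority clustering* with radius $R$, a version of the 1-hop-max design of Ugander and Yin (2023). Every unit draws an independent uniform priority and an independent $\mathrm{Bernoulli}(q)$ coin. Each unit then receives the treatment shown on the coin of the highest-priority unit within distance $R$ of it. On average $qN$ units are treated.

Call $i$ a *center* if it has the highest priority in $B(i,2R)$. All of $B(i,R)$ then follows the coin of $i$.

### 2.3 Outcome generation and observation

#### 2.3.1 Noisy best response

Under assignment $z$, behavior evolves by

$$
Y_{i,t}=1\Big\{\alpha+\beta_i(z_i)+\sum_{j\in\delta(i)\cup\{i\}}\gamma_{ij}(z_i,z_j)\,Y_{j,t-1}+\sigma U_{i,t}>0\Big\}, \tag{2}
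$$

where the $U_{i,t}$ are independent standard logistic variables. We assume

* **monotonicity:** $\gamma_{ij}(a,a')\ge0$;
* **reciprocity:** $\gamma_{ij}(a,a')=\gamma_{ji}(a',a)$.

We scale payoffs so that $|\beta_i(a)|\le1$, $\sum_j|\gamma_{ij}(z_i,z_j)|\le1$ for every $z$, and $0<\sigma\le1$. Only ratios to $\sigma$ matter, so $1/\sigma$ is a known bound on the strength of direct and peer effects. It can be arbitrarily large.

All the $\beta$'s and $\gamma$'s are unknown. No relation is assumed between different units, or between a unit's parameters in treatment and in control. The experiment runs at baseline $\alpha=0$, and the experimenter observes $Y_0,\dots,Y_T$.

On a regular graph, (2) includes the utility linear-in-means model of Eckles et al. (2014), with logistic in place of normal noise. Its functional form also follows from a qualitative assumption (cf. Kozlov and Vasilyev, 1980). Suppose that, given the previous state $y$, units update independently with arbitrary finite log-odds $\ell_i(y)$, and that the resulting chain is reversible. Then $\sum_i y_i'\ell_i(y)+f(y)$ is symmetric in $(y,y')$ for some function $f$. Subtracting the case $y'=0$ from the case $y'=e_i$ gives

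$$
\ell_i(y)=f(e_i)-f(0)+\sum_j[\ell_j(e_i)-\ell_j(0)]\,y_j .
$$

Thus the log-odds are affine with symmetric slopes, as in (2).

#### 2.3.2 Long-run behavior

For the rest of Section 2.3 we fix a global assignment and suppress it. Let $\mu(\alpha)=\lim_t N^{-1}\sum_i\mathrm E\,Y_{i,t}$ be the *adoption curve*.

Following Peretto (1984), form a graph on the $n=2N$ *sites* $V\times\{0,1\}$. For each ordered pair $(i,j)$ with $\gamma_{ij}>0$, join $(i,0)$ to $(j,1)$ by an edge $e$ of weight $c_e=\gamma_{ij}/2$. For either site $v$ of unit $i$, put $h_v=\beta_i+\sum_{e\ni v}c_e$. For $x\in\{0,1\}^n$, define

$$
\Phi_\alpha(x)=\sum_v(\alpha+h_v)x_v-\sum_{e=uv}c_e|x_u-x_v|,
\qquad
\nu_\alpha(x)=\frac{e^{\Phi_\alpha(x)/\sigma}}{\Xi(\alpha)},
$$

where $\Xi(\alpha)$ is the normalizing constant.

Because $|x_u-x_v|=x_u+x_v-2x_ux_v$, the conditional law of either layer given the other is the transition kernel of (2). The layers have the same marginal law, which is therefore the unique stationary law. Hence

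$$
\mu(\alpha)=\frac1n\sum_v\nu_\alpha(x_v=1)=\frac\sigma n\,\frac{d}{d\alpha}\log\Xi(\alpha). \tag{3}
$$

We write $\|f\|_1=\int_{\mathbb R}|f(\alpha)|\,d\alpha$.

**Lemma 2.1.** *Let $(\beta,\gamma)$ and $(\tilde\beta,\tilde\gamma)$ have nonnegative symmetric weights, with no bound on row sums. Put $\eta_i=|\tilde\beta_i-\beta_i|+\sum_j|\tilde\gamma_{ij}-\gamma_{ij}|$. Then $\|\tilde\mu-\mu\|_1\le\frac2N\sum_i\eta_i$.*

*Proof.* Let $\mu^\pm$ be the curves for $(\beta\pm\eta,\gamma)$. Running all four processes with the same shocks shows that $\mu$ and $\tilde\mu$ both lie between $\mu^-$ and $\mu^+$. By (3), $\int(\mu^+-\mu^-)$ is the total change in $(\sigma/n)\log(\Xi^+/\Xi^-)$. This quantity tends to $0$ as $\alpha\to-\infty$ and to $\frac2N\sum_i\eta_i$ as $\alpha\to\infty$. ∎

#### 2.3.3 Long-run thresholds

We now give each site a random threshold that describes its long-run behavior at all baselines at once.

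Order the sites lexicographically and attach independent standard logistic variables $L_v$ to them. These variables are a device of the analysis and are unrelated to the experiment. Let $\mathcal F_v$ be generated by $(L_u)_{u\le v}$. A random vector $\theta$ is *adapted* if each $\theta_v$ is $\mathcal F_v$-measurable. An example is $\xi_v=h_v+\sigma L_v$.

We use two Hilbert spaces:

* adapted site vectors, with $\|\theta\|^2=\sum_v\mathrm E\,\theta_v^2$;
* edge vectors depending arbitrarily on $L$, with $\|p\|^2=\sum_ec_e\,\mathrm E\,p_e^2$.

Orient the edges and put $(D\theta)_{uv}=\theta_u-\theta_v$. The adjoint of $D$ is

$$
(D^*p)_v=\sum_{e\ni v}\pm\, c_e\,\mathrm E[p_e\mid\mathcal F_v],
$$

with signs given by the orientation. Define

$$
\theta(p)=\xi-D^*p,\qquad g(p)=\tfrac12\|\theta(p)\|^2,\qquad \mathcal P=\{p:|p_e|\le1\text{ for all }e\}.
$$

The function $g$ is convex and continuous, and $\mathcal P$ is closed, bounded and convex. So $g$ has a minimizer $p^*$ on $\mathcal P$. Put $\theta^*=\theta(p^*)$.

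**Lemma 2.2.** *For any nonnegative symmetric weights and every $\alpha$, the vector $X^*_v=1\{\alpha+\theta^*_v>0\}$ has law $\nu_\alpha$.*

*Proof.* For an adapted binary vector $X$, let $J(X)=\mathrm E[\Phi_\alpha(X)+\sigma\sum_vL_vX_v]$. We show that every maximizer of $J$ has law $\nu_\alpha$, and then that $X^*$ is a maximizer.

Number the sites $1,\dots,n$ in order, and let

$$
V_k(x_{\le k})=\sigma\log\sum_{x_{>k}}e^{\Phi_\alpha(x)/\sigma}.
$$

The identity $\mathrm E\max(s+\sigma L,s')=\sigma\log(e^{s/\sigma}+e^{s'/\sigma})$ gives

$$
\mathrm E[V_k(X_{\le k})+\sigma L_kX_k\mid\mathcal F_{k-1}]\le V_{k-1}(X_{<k}).
$$

Summing over $k$ gives $J(X)\le V_0$. Equality holds exactly when, almost surely for all $k$,

$$
X_k=1\{V_k(X_{<k},1)+\sigma L_k>V_k(X_{<k},0)\}.
$$

This rule draws each coordinate from its conditional law under $\nu_\alpha$, which proves the first claim.

Since $\nabla g(p)=-D\theta(p)$, optimality gives $\langle D\theta^*,p\rangle\le\langle D\theta^*,p^*\rangle$ for all $p\in\mathcal P$. Taking $p=\operatorname{sign}(D\theta^*)$ shows that

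$$
p^*_e\,(D\theta^*)_e=|(D\theta^*)_e|\quad\text{almost surely.} \tag{4}
$$

For adapted $X$ we have $\mathrm E\sum_ec_e|(DX)_e|\ge\langle DX,p^*\rangle=\langle X,\xi-\theta^*\rangle$. Therefore

$$
J(X)\le\mathrm E\sum_v(\alpha+\theta_v^*)X_v\le\mathrm E\sum_v(\alpha+\theta_v^*)_+ .
$$

Both inequalities are equalities for $X^*$, the first by (4). ∎

The threshold $\theta_v^*$ can depend on the whole network. We approximate it by accelerated projected gradient descent (Nesterov, 1983; Auslender and Teboulle, 2006). Start from $p_0=s_0=0$, put $\lambda_k=2/(k+2)$, and iterate

$$
\begin{aligned}
\bar p_k&=(1-\lambda_k)p_k+\lambda_ks_k,\\
s_{k+1}&=\operatorname{clip}\big(s_k+\lambda_k^{-1}D\theta(\bar p_k)\big),\\
p_{k+1}&=(1-\lambda_k)p_k+\lambda_ks_{k+1}.
\end{aligned}\tag{5}
$$

Here clip truncates each coordinate to $[-1,1]$. If the row sums of $\gamma$ are only bounded by some $\Gamma\ge1$, we replace $\lambda_k^{-1}$ by $(\Gamma\lambda_k)^{-1}$. After $r$ steps, the *local curve* of unit $i$ is

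$$
\phi_i(\alpha)=\frac12\sum_{v\in\{(i,0),(i,1)\}}\Pr\big(\alpha+\theta(p_r)_v>0\big)-1\{\alpha>0\}.
$$

**Lemma 2.3.** *Suppose that $|\beta_i|\le1$ and that $\gamma$ is nonnegative and symmetric with row sums at most $\Gamma$. For $r\ge1$:*

1. *$\phi_i$ is determined by $\beta_j$ and $(\gamma_{jk})_k$ for the units $j$ within distance $r$ of $i$.*
2. *For each $\alpha$, the numbers $\phi_i(\alpha)$ have a common sign, and $|\phi_i(\alpha)|\le\bar\phi(\alpha):=\Pr(1+\Gamma+\sigma L\ge|\alpha|)$. Moreover, $\|\bar\phi\|_1\le2(1+\Gamma+\log2)$.*
3. *The local curves approximate the adoption curve:*
$$
\Big\|1\{\alpha>0\}+\frac1N\sum_i\phi_i-\mu\Big\|_1\le\frac{\Gamma}{r+1}.
$$

*Proof.* See Appendix A.1. ∎

The last bound involves neither $N$, nor the degrees, nor $\sigma$.

### 2.4 Analysis and estimation

Let $\mu_a$ be the adoption curve when every unit is in arm $a$. Then $\tau(\alpha)=\mu_1(\alpha)-\mu_0(\alpha)$ is the ATE (1) at baseline $\alpha$. If $-\alpha$ is a price, $\tau$ is the shift in the long-run demand curve caused by global treatment.

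The *risk* of a design and estimator is the supremum of $\mathrm E\|\hat\tau-\tau\|_1$ over all parameters allowed in Section 2.3.1. We write $\mathcal R(G,\sigma,T)$ for its infimum over all designs and estimators. Our estimators have the form $\hat\tau=\hat\mu_1-\hat\mu_0$.

#### 2.4.1 Bias removal through design

Here the purpose of clustering is to reveal all the parameters that enter a local curve. The experiment does not need to reach equilibrium.

**Theorem 2.4.** *Let $r\ge1$ and $0<q\le1/2$, and let $b=N^{-1}\sum_i|B(i,4r+8)|$. Suppose that $T\ge e^{Cd/\sigma}r^2$. Under priority clustering with radius $r+2$, the estimator (6) below satisfies*

$$
\sum_{a=0,1}\mathrm E\|\hat\mu_a-\mu_a\|_1\le\frac8{r+1}+14\sqrt{\frac b{qN}}
$$

*for all parameters. In particular, if $qN\ge2$ and $T\ge e^{Cd/\sigma}\log^2(qN)$, then a design that treats $qN$ units on average has risk at most*

$$
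C\,\frac{\log(d+1)}{\log(qN)}.
$$

*Proof.* Fix an arm $a$, and let $(\beta,\gamma)$ be its parameters. Put

$$
R=r+2,\qquad \rho=(1+e^{2/\sigma})^{-1},\qquad M=\big\lceil((8d+9)(r+1)/\rho)^2\big\rceil .
$$

Every update probability in the experiment lies in $[\rho,1-\rho]$. For a suitable $C$, the assumption on $T$ gives $(T-1)\rho^{d+1}\ge2M$.

*Step 1: parameter estimates that are independent of the design.* A *pattern* for $i$ is a vector $y$ of behaviors on $\delta(i)\cup\{i\}$. Draw independent logistic variables $U_{i,y,s}$ in advance, and let $i$ use $U_{i,y,s}$ on the $s$th occasion on which it faces $y$. This does not change the law of the experiment. For every unit, whatever its assignment, define

$$
f_{i,y}=\frac1M\sum_{s\le M}1\Big\{\beta_i+\sum_j\gamma_{ij}y_j+\sigma U_{i,y,s}>0\Big\}.
$$

These variables are independent of the priorities and coins. We use only the patterns with at most one nonzero entry, of which there are at most $d+2$.

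Truncate $\sigma\operatorname{logit}f_{i,y}$ to $[-1,2]$. This is a $(2/\rho)$-Lipschitz function of $f_{i,y}$, so it estimates $\beta_i+\sum_j\gamma_{ij}y_j$ with mean absolute error at most $\epsilon_0=1/(\rho\sqrt M)$. The zero pattern gives $\tilde\beta_i$, which we truncate to $[-1,1]$.

Differences between patterns estimate row $i$ of $\gamma$ with mean $\ell_1$ error at most $2(d+1)\epsilon_0$. Project each estimated row in $\ell_1$ onto the nonnegative vectors with sum at most one. Then let $\tilde\gamma_{ij}$ be the smaller of the $(i,j)$ and $(j,i)$ entries. Each of these two operations at most doubles the total error. By Lemma 2.1,

$$
\mathrm E\|\tilde\mu-\mu_a\|_1\le2(8d+9)\epsilon_0\le\frac2{r+1}.
$$

Let $\tilde\phi_i$ be the local curves of $(\tilde\beta,\tilde\gamma)$. By Lemma 2.3, the curve $1\{\alpha>0\}+N^{-1}\sum_i\tilde\phi_i$ is within $3/(r+1)$ of $\mu_a$ in expectation.

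*Step 2: the estimator.* Put $q_1=q$, $q_0=1-q$ and

$$
w_i=\frac{|B(i,2R)|}{q_a}\,1\{i\text{ is a center with coin }a\},
$$

so that $\mathrm Ew_i=1$. Let $\mathcal E_i$ be the event that every unit in $B(i,r+1)$ faces each of its required patterns at least $M$ times before time $T$.

If $w_i>0$, all of $B(i,r+2)$ is in arm $a$. If $\mathcal E_i$ also occurs, then all the frequencies that enter $\tilde\phi_i$ are observed. We can therefore compute

$$
\hat\mu_a=1\{\alpha>0\}+\frac1N\sum_iw_i\,1_{\mathcal E_i}\,\tilde\phi_i . \tag{6}
$$

Given the design variables and the past, a specified pattern occurs in the next period with probability at least $\rho^{d+1}$. By the Chernoff bound, $\mathcal E_i$ fails with conditional probability at most $(d+2)^{r+2}e^{-M/4}$. Since $\|\bar\phi\|_1\le5.4$, removing the indicators $1_{\mathcal E_i}$ changes (6) by at most $1/(r+1)$ in expected norm.

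*Step 3: sampling error.* We have $\operatorname{Var}w_i\le|B(i,2R)|/q$. Weights at distance greater than $4R$ are independent. Two distinct units within distance $2R$ cannot both be centers, so their weights have negative covariance.

In the remaining case, put $S=B(i,2R)$ and $S'=B(j,2R)$. For both units to be centers, one of them must have the highest priority in $S\cup S'$. The probability that both are centers is thus

$$
\frac1{|S\cup S'|}\Big(\frac1{|S|}+\frac1{|S'|}\Big)\le\frac2{|S||S'|},
$$

and $\operatorname{Cov}(w_i,w_j)\le1$.

The $\tilde\phi_i(\alpha)$ have a common sign and are independent of the weights. Conditionally on them,

$$
\operatorname{Var}\Big(\frac1N\sum_iw_i\tilde\phi_i(\alpha)\Big)\le\bar\phi(\alpha)^2\,\frac{3b}{2qN}.
$$

Take square roots and integrate over $\alpha$. The total error for one arm is at most $4/(r+1)+7\sqrt{b/(qN)}$, which proves the first claim.

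For the second claim, take $r=\lfloor\log(qN)/(8\log(d+1))\rfloor-2$, so that $b\le(d+1)^{4r+8}\le\sqrt{qN}$. If this $r$ is less than one, use $\hat\tau=0$, whose risk is bounded by Lemma 2.3. ∎

Thus error $\epsilon$ is attained by treating $(d+1)^{C/\epsilon}$ units on average for $e^{Cd/\sigma}\epsilon^{-2}$ periods, in any network with at least twice that many units.

#### 2.4.2 Bias removal through analysis

In a dense network, a ball of small radius may contain every unit, and Theorem 2.4 then gives no information. A different estimator works on all networks.

**Theorem 2.5.** *For all sufficiently large $N$ and every $\sigma$, there is a finite $T_0(N,\sigma)$ with the following property. Under independent assignment with probability $1/2$ and $T\ge T_0$, an estimator that does not use $G$ satisfies*

$$
\sum_{a=0,1}\mathrm E\|\hat\mu_a-\mu_a\|_1\le C\,\frac{\log\log\log N}{\log\log N}
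$$

*for every network on $N$ units and all parameters.*

*Proof.* See Appendix A.2. ∎

The proof replaces the weights by a sparse random sample of ties. It then corrects for the units in the other arm by inclusion–exclusion.

#### 2.4.3 Effects at a single baseline

Adoption curves are nondecreasing, so integrated error also controls the effect at the baseline of the experiment.

**Corollary 2.6.** *Let $\epsilon$ be the error bound in Theorem 2.4 or 2.5. Let $l_a$ and $u_a$ be the averages of $\hat\mu_a$ over $[-\sqrt\epsilon,0]$ and $[0,\sqrt\epsilon]$. For all parameters and $0<\eta<1$, the interval*

$$
\big[\,l_1-u_0-\sqrt\epsilon/\eta,\ \ u_1-l_0+\sqrt\epsilon/\eta\,\big]
$$

*contains $\tau(0)$ with probability at least $1-\eta$. Each of $l_1-u_0$ and $u_1-l_0$ estimates $\tau(0)$ with mean absolute error at most*

$$
\sqrt\epsilon+\sum_a\big[\mu_a(\sqrt\epsilon)-\mu_a(-\sqrt\epsilon)\big].
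$$

*Proof.* The corresponding averages of $\mu_a$ bracket $\mu_a(0)$ and lie in $[\mu_a(-\sqrt\epsilon),\mu_a(\sqrt\epsilon)]$. Replacing the true curves by their estimates changes each of the two differences by at most $\epsilon^{-1/2}\sum_a\|\hat\mu_a-\mu_a\|_1$. This quantity has mean at most $\sqrt\epsilon$. Markov's inequality gives the coverage. ∎

The interval is always valid. It shrinks as $\epsilon\to0$ unless adoption changes by a nonvanishing amount in a vanishing window around $\alpha=0$, that is, unless one of the two global conditions sits at a tipping point. Treatment and control may lie on opposite sides of a tipping point.

## 3 Lower bounds

All bounds in this section hold even for $T=\infty$. They use the functional

$$
F=\int_{-\infty}^0\mu(\alpha)\,d\alpha .
$$

By (3), $F=(\sigma/n)\log\Xi(0)$ for symmetric weights. The derivation of (3) applies to weights of either sign.

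**Lemma 3.1.** *Fix the weights between units in different arms. Let the parameters of arm $a$ be indexed by a finite set $\Omega_a$. Suppose that for each assignment $z$ there are an arm $a=a(z)$ and an involution $\iota_z$ of $\Omega_a$ that preserves $\beta_i(a)$ and $\gamma_{ij}(a,a)$ for all $i,j$ assigned to $a$. Then every design and estimator have risk at least*

$$
\tfrac12\,\mathrm E\,|F(\omega)-F(\iota_Z\omega)|,
$$

*where, given $Z$, the index $\omega$ is uniform on $\Omega_{a(Z)}$ and $F$ refers to that arm.*

*Proof.* Draw the indices for the two arms independently and uniformly. Given the design variables and the index for the other arm, the data have the same law under $\omega$ and $\iota_Z\omega$. The two estimands are at distance at least $|F(\omega)-F(\iota_Z\omega)|$. Apply the triangle inequality and average. ∎

### 3.1 Design

**Theorem 3.2.** *There are universal constants $c,\sigma_0>0$ such that the following hold for all sufficiently large $N$.*

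1. *There is a network on $N$ units, with degrees at most $384$, for which*
$$
\mathcal R(G,\sigma,\infty)\ge\frac c{\log N}\qquad\text{whenever }\sigma\le\frac c{\log\log N}.
$$
2. *There is such a network for which*
$$
\mathcal R(G,\sigma,\infty)\ge\frac{c\,\sigma}{\log N\,(\log\log N)^2}\qquad\text{whenever }\sigma\le\sigma_0.
$$
3. *On the ring lattice of degree $10$, with $\sigma\le c/\log\log N$, every estimator has risk at least $c/\log N$ under independent assignment, whatever the common treatment probability.*

*Proof.* See Appendix A.3. ∎

Together with Theorem 2.4, part 1 determines the minimax rate. For each fixed $d\ge384$,

$$
\sup_{G:\ \text{degrees}\le d}\ \ \sup_{0<\sigma\le1}\ \mathcal R(G,\sigma,\infty)\ \asymp\ \frac1{\log N}.
$$

Graph cluster randomization attains this rate. At $\sigma=c/\log\log N$, where the lower bound already applies, it needs only polylogarithmically many periods.

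The lattice in part 3 is the small-world network simulated by Eckles et al. (2014), before rewiring. On it $b=O(r)$, so Theorem 2.4 with $q=1/2$ and $r\approx N^{1/3}$ gives risk $O(N^{-1/3})$ once $T\ge e^{C/\sigma}N^{2/3}$. No analysis of an independently randomized experiment attains any polynomial rate there. This gives a precise counterpart to their finding that design contributed more than analysis.

### 3.2 Outcome generation

**Theorem 3.3.**

1. *Drop monotonicity and keep reciprocity. There are $c,\sigma_0>0$ and arbitrarily large networks of uniformly bounded degree on which every design and estimator have risk at least $c$, for all $\sigma\le\sigma_0$.*
2. *Drop reciprocity and keep monotonicity. On a star of any size, every design and estimator have risk at least $1/40$, for all $\sigma\le1$.*

*Proof.* Part 1 is proved in Appendix A.4.

For part 2, let every leaf have $\beta_i=0$ and put weight one on the hub, under all assignments. Let the hub ignore everyone and have intercept $\pm1$ in each arm. Apply Lemma 3.1, flipping the hub's intercept in the arm to which the hub was not assigned.

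Write $\Lambda$ for the logistic distribution function. Raising that intercept from $-1$ to $1$ raises each unit's long-run adoption probability by at least

$$
\Big[\Lambda\Big(\frac{\alpha+1}\sigma\Big)-\Lambda\Big(\frac{\alpha-1}\sigma\Big)\Big]
\Big[\Lambda\Big(\frac{\alpha+1}\sigma\Big)-\Lambda\Big(\frac\alpha\sigma\Big)\Big].
$$

This is nonnegative everywhere, and is at least $(\Lambda(1)-\frac12)^2>1/20$ on $[-1,0]$. So $F$ changes by more than $1/20$. ∎

## 4 Discussion

Decay of interference is not necessary for estimating global effects. When peer effects are monotone and reciprocal, one experiment determines the long-run effect curve up to vanishing error, even though it may reach neither equilibrium and leaves at least half of the intercepts unobserved. When influence has mixed signs, or runs in one direction, the missing parameters can hide an effect of constant size from every design.

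These results describe what can be learned, and several steps separate them from practice. The worst-case rate is unavoidably slow. Our observation window is exponential in $d/\sigma$, and we have not optimized the computation of the local curves. The estimand is stationary behavior, which a strongly coupled network may approach very slowly. Probit dynamics are generally not reversible and are not covered.

Two statistical questions remain open. One is the exact rate on networks of unbounded degree, which lies between Theorems 2.5 and 3.2. The other is the rate when treatment changes only the intercepts. Our upper bounds cover that case, but the constructions for Theorems 3.2 and 3.3(1) also let treatment change the ties.

## A Appendix

### A.1 Local curves: proof of Lemma 2.3

*Part 1.* Let the data at a site be its intercept, its incident weights and its logistic variable. Because the $L_u$ are independent, conditioning a function of $(L_u)_{u\in S}$ on $\mathcal F_v$ gives a function of $(L_u)_{u\in S,\,u\le v}$.

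By induction in (5), for $k\ge1$ the coordinates $p_{k,e}$ and $s_{k,e}$ depend only on data within distance $k-1$ of an endpoint of $e$. So $\theta(p_r)_v$ depends only on data within distance $r$ of $v$. Distances between sites are at least the distances between their units.

*Part 2.* Since $p_r\in\mathcal P$, we have $|\theta(p_r)_v-\sigma L_v|\le|h_v|+\Gamma/2\le1+\Gamma$. Hence $0\le\phi_i\le\bar\phi$ for $\alpha\le0$, and $0\le-\phi_i\le\bar\phi$ for $\alpha>0$. Finally, $\|\bar\phi\|_1=2\,\mathrm E(1+\Gamma+\sigma L)_+$ and $\mathrm EL_+=\log2$.

*Part 3.* Dividing $\alpha,\beta,\gamma,\sigma$ by $\Gamma$ reduces the claim to $\Gamma=1$. Then $\sum_{e\ni v}c_e\le1/2$, which gives $\|D\|\le1$ and $\|p^*\|^2\le n/4$.

We include the standard convergence argument. Let $g_k$ be the affine tangent to $g$ at $\bar p_k$, so that $g_k\le g\le g_k+\frac12\|\cdot-\bar p_k\|^2$. Since $p_{k+1}-\bar p_k=\lambda_k(s_{k+1}-s_k)$,

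$$
g(p_{k+1})\le(1-\lambda_k)g(p_k)+\lambda_k\Big[g_k(s_{k+1})+\frac{\lambda_k}2\|s_{k+1}-s_k\|^2\Big].
$$

The point $s_{k+1}$ minimizes the bracketed expression over $\mathcal P$. By strong convexity, the bracket is at most

$$
g(p^*)+\frac{\lambda_k}2\big(\|p^*-s_k\|^2-\|p^*-s_{k+1}\|^2\big).
$$

Writing $\Delta_k=g(p_k)-g(p^*)$, we obtain

$$
\frac{\Delta_{k+1}}{\lambda_k^2}+\frac12\|p^*-s_{k+1}\|^2\le\frac{1-\lambda_k}{\lambda_k^2}\Delta_k+\frac12\|p^*-s_k\|^2 .
$$

We have $\lambda_0=1$, and $(1-\lambda_k)/\lambda_k^2\le1/\lambda_{k-1}^2$ for $k\ge1$. The inequalities therefore telescope to $\Delta_r\le2\|p^*\|^2/(r+1)^2$.

Expanding the quadratic $g$ at its constrained minimizer gives $\Delta_r\ge\frac12\|\theta(p_r)-\theta^*\|^2$. Hence

$$
\frac1n\sum_v\mathrm E\big(\theta(p_r)_v-\theta_v^*\big)^2\le\frac1{(r+1)^2}.
$$

The claim follows from Lemma 2.2, the Cauchy–Schwarz inequality, and

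$$
\int\big|1\{\alpha+x>0\}-1\{\alpha+x'>0\}\big|\,d\alpha=|x-x'|. \tag{7}
$$

∎

### A.2 Independent assignment: proof of Theorem 2.5

Fix an arm with parameters $(\beta,\gamma)$, and let $I_j$ indicate that $j$ is assigned to it. We first suppose that $\beta_i$ and $\gamma_{ij}$ are known whenever $I_i=I_j=1$. Put

$$
r=\Big\lfloor\frac{\log\log N}{4\log\log\log N}\Big\rfloor,\qquad K=r^2,\qquad R=r+2,\qquad Q=2rK^R.
$$

*Step 1: sampling ties.* For $i<j$, draw $A_{ij}=A_{ji}\sim\mathrm{Poisson}(K\gamma_{ij})$, independently of each other and of the assignment. Regard $A$ as a multigraph without loops. Let $\gamma'_{ij}=A_{ij}/K$ off the diagonal, and keep $\gamma'_{ii}=\gamma_{ii}$.

Use primes for the objects of Section 2.3.3 in this model, with minimizer $p'$ and thresholds $\theta'$. Then $\theta'-\theta^*=\zeta-D'^*(p'-p^*)$, where

$$
\zeta_v=\sum_{e\ni v}(c'_e-c_e)\big(1\mp\mathrm E[p_e^*\mid\mathcal F_v]\big).
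$$

By (4), applied in both models, $(p'-p^*)_e\,(D\theta'-D\theta^*)_e\ge0$ whenever $c_e'>0$. Taking the inner product with $\theta'-\theta^*$ therefore gives $\|\theta'-\theta^*\|\le\|\zeta\|$.

At each site, the differences $c_e'-c_e$ are independent and centered, with variances summing to at most $1/(4K)$. Their multipliers lie in $[0,2]$ and do not depend on $A$. Thus $\mathrm E\zeta_v^2\le1/K$. By Lemma 2.2 and (7), $\mathrm E\|\mu'-\mu\|_1\le1/r$.

*Step 2: pruning.* Let $k_i=\sum_jA_{ij}$, a Poisson variable with mean at most $K$. Delete all off-diagonal weights incident to units with $k_i>2K$. Since

$$
\frac{k_i}K\,1\{k_i>2K\}\le\frac{2(k_i-\mathrm Ek_i)^2}{K^2},
$$

Lemma 2.1 shows that this changes the curve by at most $8/K$ in expectation.

The pruned model has row sums at most $3$. Let $\phi_i$ be its local curves, with $\Gamma=3$. Each $\phi_i$ is determined by the subgraph of $A$ induced on the radius-$R$ ball $B_A(i,R)$, together with the intercepts and diagonal weights there.

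Counting paths gives $\mathrm E|B_A(i,R)|\le2K^R$, so the ball has more than $Q$ units with probability at most $1/r$. By Lemma 2.3, the curve

$$
\mu^\circ=1\{\alpha>0\}+\frac1N\sum_i\phi_i\,1\{|B_A(i,R)|\le Q\}
$$

satisfies $\mathrm E\|\mu^\circ-\mu\|_1\le C/r$.

*Step 3: inclusion–exclusion.* Call $(i,S)$ *admissible* if $i\in S$, $|S|\le Q$, and all of $S$ is within distance $R$ of $i$ in the induced graph $A[S]$. Let $\phi_{i,S}$ be the local curve of $i$ obtained by applying the pruning rule to the model on $A[S]$ alone. Let $\partial(i,S)$ be the set of units outside $S$ that are adjacent in $A$ to a unit at $A[S]$-distance less than $R$ from $i$.

The set $\partial(i,S)$ is empty exactly when $S=B_A(i,R)$, and then $\phi_{i,S}=\phi_i$. Using alternating weights in the manner of Good and Toulmin (1956), define

$$
\hat\mu=1\{\alpha>0\}+\frac1N\sum_{(i,S)\text{ admissible}}\phi_{i,S}\prod_{j\in S}(2I_j)\prod_{j\in\partial(i,S)}(1-2I_j).
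$$

A term vanishes unless $S$ lies inside the arm, and boundary units outside the arm contribute a factor of one. So $\hat\mu$ needs only the known parameters and the entries of $A$ inside the arm, which the analyst can simulate. Since $\mathrm E(2I_j)=1$, we have $\mathrm E[\hat\mu\mid A]=\mu^\circ$.

Each term is at most $2^Q\bar\phi$ in absolute value. Given $A$, two terms are independent unless their sets $S\cup\partial(i,S)$ meet. In that case both sets $S$ lie in a connected set of size $s\le2Q+1$. Each such set accounts for at most $(s2^s)^2$ pairs of terms.

The expected number of connected sets of size $s$ is at most $N(4K)^{s-1}$. Indeed, there are at most $4^{s-1}$ rooted plane trees on $s$ vertices, and each has at most $NK^{s-1}$ embeddings in $A$ on average. Therefore

$$
\mathrm E\big(\hat\mu(\alpha)-\mu^\circ(\alpha)\big)^2\le\frac{(CK)^{2Q}}N\,\bar\phi(\alpha)^2 .
$$

Our choice of $r$ gives $Q\log(CK)\le(\log N)^{1/2+o(1)}$. Hence $\mathrm E\|\hat\mu-\mu\|_1\le C/r+N^{-1/2+o(1)}$.

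*Step 4: finite $T$.* Average $\hat\mu$ over the simulated Poisson variables. By Jensen's inequality, this does not increase its error.

For fixed $N$, $\sigma$ and assignment, the averaged estimator is a continuous function of the known parameters, in the norm $\|\cdot\|_1$. This is because (5) is continuous in the parameters, the law of $A$ is continuous in total variation, and $\|\hat\mu-1\{\alpha>0\}\|_1$ is bounded. The parameter set is compact, so the continuity is uniform.

The pattern frequencies in the proof of Theorem 2.4, applied with $G$ replaced by the complete graph, estimate these parameters uniformly consistently as $T\to\infty$. Project the estimates onto the parameter set and substitute them. For all $T$ above some $T_0(N,\sigma)$, this adds at most $1/r$ to the error. ∎

### A.3 Lower bounds for designs: proof of Theorem 3.2

We hide whether a unit inclined to adopt and a unit inclined not to adopt are connected. The connection must survive the behavioral noise, but must not be traceable through the units in one arm. We use two standard facts.

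* **Expanders** (the Margulis–Gabber–Galil construction; Hoory, Linial and Wigderson, 2006, Theorem 8.2). Any set whose size is a perfect square has eight permutations whose average permutation matrix $P$ is symmetric and satisfies $\|P-J\|\le\lambda:=5\sqrt2/8$. Here $J$ is the projection onto constant vectors.
* **Percolation comparison** (Grimmett, 2006, Theorems 1.16 and 3.21). On a finite multigraph, give $x$ probability proportional to $\exp(-\kappa\sum_{uv}|x_u-x_v|)$, with $\kappa\ge0$. Then $\mathrm E(2x_u-1)(2x_v-1)$ is at least the probability that $u$ and $v$ are connected when edges are open independently with probability $\tanh(\kappa/2)$.

*The network.* Let $W$ be a perfect square and let $k,s\ge1$; these are chosen below. There are $\ell=k(s+2)+2$ layers. They form $k+1$ *junctions* of two layers each, separated by $k$ *segments* of $s$ layers each.

Let $m$ be the largest perfect square with $3mW\ell\le N$. Each layer has *positions* $(u,v)\in[m]\times[W]$, and each position holds three units. For each of the eight permutations $\pi$ of $[m]$ and each of the eight permutations $\pi'$ of $[W]$, join all units at $(u,v)$ to all units at $(\pi u,\pi'v)$ in the next layer. Remaining units are isolated. Degrees are at most $2\cdot64\cdot3=384$.

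*The parameters of one arm.* For each pair of consecutive layers, choose $(\pi,\pi')$ uniformly and independently, and link $(u,v)$ to $(\pi u,\pi'v)$. Between the two layers of a junction, use all eight $\pi'$, counting links with multiplicity.

Following the first coordinate divides the positions into $m$ *cables*, each with $W$ positions per layer. Within a cable, consecutive junctions are joined by $W$ disjoint paths of $s+1$ links, which we call *wires*.

At each position, choose a uniform ordered pair of distinct units and label them A and B. For each link, put weight $1/10$ between the two A units and between the two B units. Each cable now carries two disjoint copies of the same multigraph.

In each cable, choose a uniform position in the first layer and a uniform position in the last. The A unit at the first is the *source*. One fair bit, shared by all cables, decides whether the *sink* is the A unit or the B unit at the last.

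Put $h_i=1/2$ at sources, $h_i=-1/2$ at sinks and $h_i=0$ elsewhere. Set $\beta_i=h_i-\frac12\sum_j\gamma_{ij}$. All other weights, including those between arms, are zero. These parameters satisfy the assumptions of Section 2.3.1.

*Effect of the bit.* The network is bipartite, so the graph of sites consists of two copies of the weighted graph of units. Hence

$$
F=\frac\sigma N\log\sum_{y}\exp\Big\{\frac1\sigma\Big(\sum_ih_iy_i-\sum_{i<j}\frac{\gamma_{ij}}2|y_i-y_j|\Big)\Big\}.
$$

Let $t=\tanh(1/(4\sigma))$. Up to constants, the source contributes a factor $1+t(2y_i-1)$ to this sum, and the sink contributes $1-t(2y_j-1)$.

For a given cable, let $\chi\ge0$ be the correlation between the two chosen end positions within one copy when $h=0$. The product of the two factors has mean $1-t^2\chi$ if source and sink are in the same copy, and mean $1$ otherwise. Moving the sinks from A to B therefore increases $F$ by

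$$
\frac1N\sum_{\text{cables}}-\sigma\log(1-t^2\chi). \tag{8}
$$

Each $\chi$ is at least the connection probability under percolation with $p=\tanh(1/(40\sigma))\ge1-2e^{-1/(20\sigma)}$.

*Hiding the bit.* Fix an assignment $z$. At every position, exactly one arm has at most one of the three units. Choose an arm $a$ that is in the minority at half or more of the segment positions.

Call a position *blind* if its A and B units, in the construction for arm $a$, are both assigned to the other arm. Positions are blind independently of each other and of the links. The probability is at least $1/3$ wherever $a$ is in the minority.

A *route* is a cable together with one wire in each of its segments. There are $mW^k$ routes. Choose one uniformly, and average also over the random links. Its $ks$ segment positions form a Markov chain on $[m]\times[W]$ with uniform initial law. The transition matrices $P_j$ are $P_m\otimes P_W$ within a segment and $P_m^3\otimes J_W$ across a junction. Each is doubly stochastic and within $\lambda$ of $J$. So $P_j=(1-\lambda)J+\lambda E_j$ with $\|E_j\|\le1$.

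Let $H_j$ be diagonal, with entry $2/3$ at the positions of the $j$th segment layer where $a$ is in the minority and $1$ elsewhere. Let $\bar H_j$ be its average diagonal entry. Then

$$
\|H_jP_j\|\le(1-\lambda)\bar H_j^{1/2}+\lambda\le\exp\{-(1-\lambda)(1-\bar H_j)/2\},
$$

where we take $P_{ks}=J$. The probability that the route has no blind position is at most $(mW)^{-1}\mathbf 1^\top\prod_j(H_jP_j)\,\mathbf 1$. Since $\sum_j(1-\bar H_j)\ge ks/6$, this is at most $e^{-ks/110}$.

We will choose the parameters so that

$$
NW^ke^{-ks/110}\le\tfrac12. \tag{9}
$$

Then, with probability at least $1/2$, every route contains a blind position. Equivalently, every cable has a segment in which every wire contains one. Call this event $\mathcal H$.

On $\mathcal H$, take the first such segment in each cable and the first blind position on each of its wires. These positions cut the cable. Exchange the labels A and B at all positions beyond the cut, and flip the shared bit. Off $\mathcal H$, do nothing.

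This map is an involution, because blindness does not depend on the order of the labels. It preserves the sources, the sinks and all intercepts. It changes only weights incident to the labeled units at the cut, none of which is in arm $a$. By Lemma 3.1, the risk is at least half the expectation of (8) times $1_{\mathcal H}$.

*Part 1.* Take $W=k=1$ and $s=\lceil110\log(2N)\rceil$. Then (9) holds. Also $\chi\ge p^\ell$ and $t\ge p$, so $1-t^2\chi\le(2\ell+4)e^{-1/(20\sigma)}$. For $\sigma\le c/\log\log N$, each summand in (8) is at least

$$
\frac1{20}-\sigma\log(2\ell+4)\ge\frac1{40}.
$$

Since $m/N\ge c/\log N$, part 1 follows.

*Part 2.* Take

$$
W=\lceil2\log\log N\rceil^2,\qquad s=\lceil220\log W\rceil,\qquad k=\Big\lceil\frac{\log(2N)}{\log W}\Big\rceil.
$$

Then (9) holds and $\ell=O(\log N)$. Choose a universal $\sigma_0$ small enough that, for $\sigma\le\sigma_0$,

$$
p^{s+1}\ge W^{-1/2}\qquad\text{and}\qquad 2^8(1-p)^{1/7}\le e^{-1}.
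$$

Within a cable, a junction is an $8$-regular multigraph on $2W$ positions with second eigenvalue at most $5\sqrt2$. Any set of between $0.2W$ and $1.8W$ positions therefore has at least $(8-5\sqrt2)(0.18W)>W/7$ boundary links.

If no open component has more than $1.8W$ positions, then some union of components has size in this range, so at least $W/7$ links are closed. This has probability at most $2^{8W}(1-p)^{W/7}\le e^{-W}$.

When two consecutive junctions both have such a large component, at least $0.6W$ wires join those components. The probability that none of these wires is entirely open is at most $e^{-0.6\sqrt W}$. Each random end position lies in the large component of its junction with probability at least $0.8$. Averaging over the end positions, for any choice of links,

$$
\mathrm E\chi\ge0.64\big(1-(k+1)e^{-W}-ke^{-0.6\sqrt W}\big)\ge\tfrac12
$$

for large $N$.

The event $\mathcal H$ does not involve the choice of end positions, and $-\log(1-x)\ge x$. The risk is therefore at least $\sigma t^2m/(8N)\ge c\sigma/(W\ell)$, which proves part 2.

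*Part 3.* Use the parameters of part 1, but lay the cables along the ring with fixed links. Each position is a block of three consecutive units. Units in consecutive blocks are at most five steps apart, so all required edges are present.

Choose an arm with assignment probability at most $1/2$. Under independent assignment, positions are blind independently with probability at least $1/4$. Hence $\Pr(\mathcal H)\ge1-m(3/4)^s\ge1/2$. The involution and the bound on (8) are unchanged. ∎

### A.4 Peer effects of mixed sign: proof of Theorem 3.3(1)

We use the existence of good low-density parity-check codes (Gallager, 1963). There are constants $\rho_0\in(0,1)$ and $\Delta$ such that, for infinitely many $M$, some binary linear code of length $M$ has dimension and minimum distance at least $\rho_0M$, and has a parity-check matrix with at most $\Delta$ ones in each row and column.

*Two intersecting codes.* Append checks of weight one until the dimension is $k=\lfloor\rho_0^2M/2\rfloor$, and delete redundant rows. Call the resulting matrix $H_0$. Obtain $H_1$ by permuting its columns at random.

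The expected number of pairs of nonzero words, one from each kernel, with disjoint supports is at most $4^ke^{-\rho_0^2M}<1$. Fix a permutation for which there is no such pair (cf. Cohen and Lempel, 1985). Let $\mathcal C_a$ be the row space of $H_a$ over $\mathbb F_2$.

For any partition $(S_0,S_1)$ of the coordinates, there is then an $a$ for which the columns of $H_a$ indexed by $S_a$ are linearly independent. For that $a$, the restriction of $\mathcal C_a$ to $S_a$ is all of $\mathbb F_2^{S_a}$.

Since $|\mathcal C_a|=2^{M-k}$, counting Hamming balls gives a constant $\eta>0$ and words $e_a$ at distance at least $\eta M$ from $\mathcal C_a$, for large $M$.

*The parameters.* Create a label unit $y_j$ for each coordinate $j$, shared by the two arms. For each $a$, add a unit $x_l$ for each row of $H_a$, and $\Delta+1$ units $w_{j,u}$ for each coordinate. Thus $N=O(M)$. For $b\in\{0,1\}^M$, define

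$$
\Psi_b=\sum_j(2b_j-1)y_j-\sum_j\Big(\sum_l(H_a)_{lj}x_l+y_j-2\sum_uw_{j,u}\Big)^2 .
$$

Given $x$, the best contribution of coordinate $j$ is $b_j$ if the parity of $\sum_l(H_a)_{lj}x_l$ equals $b_j$, and is $b_j-1$ otherwise. Hence

$$
\max\Psi_b=|b|-\operatorname{dist}(b,\mathcal C_a).
$$

Now write $y$ for the behaviors of all $N$ units, and expand $\Psi_b=\sum_if_iy_i+\sum_{i<j}g_{ij}y_iy_j$, with $g$ symmetric and $g_{ii}=0$. There is a constant $K$ with $|f_i|+\sum_j|g_{ij}|\le K$ for all $i$ and $b$. The bit $b_j$ affects only the coefficient $f_j$ of its label unit.

Let $G$ be the union of the supports of $g$ for the two arms. It has bounded degree. In arm $a$, set

$$
\beta_i=\frac{f_i-K}{3K},\qquad\gamma_{ii}=\frac23,\qquad\gamma_{ij}=\frac{g_{ij}}{3K}\quad(i\ne j).
$$

Set the weights between arms to zero. Then

$$
3K\,\Phi_0(y,y')=\sum_if_i(y_i+y'_i)+\sum_{i\ne j}g_{ij}y_iy'_j-K\sum_i|y_i-y'_i| .
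$$

Replacing $y_i'$ by $y_i$ never decreases this expression, so its maximum is $2\max\Psi_b$. Since $\Xi(0)$ has $2^{2N}$ terms,

$$
0\le F-\frac{|b|-\operatorname{dist}(b,\mathcal C_a)}{3KN}\le\sigma\log2. \tag{10}
$$

*The involution.* Let $\Omega_a=\mathcal C_a\cup(\mathcal C_a+e_a)$. An assignment partitions the label units into $S_0$ and $S_1$. Choose $a$ as above. There is then a word $e'\in\mathcal C_a+e_a$ that vanishes on $S_a$. The map $b\mapsto b+e'$ exchanges the two cosets and satisfies the condition of Lemma 3.1.

No column of $H_a$ is zero, because its kernel has no word of weight one. So $|b|$ has mean $M/2$ on both cosets. The distance to $\mathcal C_a$ is zero on one coset and at least $\eta M$ on the other. By (10) and Lemma 3.1, every design and estimator have risk at least

$$
\frac12\Big(\frac{\eta M}{3KN}-\sigma\log2\Big).
$$

This is bounded below by a positive constant when $\sigma$ is at most a sufficiently small constant $\sigma_0$. ∎
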